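\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A short proof of the structure theorem for locally scaling transformations of non-archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kingsbery, Levin, Preygel and Silva proved that a Haar measure-preserving locally scaling transformation of a compact-open subset of a non-archimedean local field is, topologically and measurably, a finite disjoint union of local isometries and ergodic Markov shifts. We give a short, self-contained proof of the full theorem. A comparison of two finite sums replaces the construction of inverse branches, and the two kinds of component are told apart by following a single orbit. We also obtain their theorem on realization by polynomials from an explicit formula.
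\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Polynomials over the $p$-adic numbers show two quite different kinds of measurable dynamics. The maps of balls and spheres considered by Bryk and Silva in \cite{BrykSilva} are not totally ergodic, whereas Woodcock and Smart \cite{WoodcockSmart} found that $(x^p-x)/p$ acts on $\ZZ_p$ as a Bernoulli shift. Kingsbery, Levin, Preygel and Silva accounted for both in \cite{KLPS}. Their main result, \cite[Theorem 5.6]{KLPS}, splits every measure-preserving \emph{locally scaling} transformation, and hence every measure-preserving $\C^1$ transformation of a compact-open set, into local isometries and ergodic Markov shifts.

The proof in \cite{KLPS} starts by showing, through a count of cosets at every scale and a density argument, that small balls are mapped \emph{onto} balls. It then describes the inverse branches, derives a change-of-variables formula, and pulls back cylinder sets by induction. The components come from a flow on a graph, and are classified by using ergodicity to analyze the atoms of the Markov measure.

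Our purpose is to show that all of these steps can be dropped. It is immediate from the definition that the set of points with a given finite itinerary is either empty or a ball of the predicted measure. The predicted measures already add up to the measure of the whole space, so no admissible itinerary can be missing. This gives the Markov property and the surjectivity of the coding at once. The components come from the fact that an open null set is empty. Finally, if two distinct points share an itinerary, then it ends in a cycle of balls on which the map is isometric, and this cycle is a whole component. Ergodicity plays no part in the construction of the isomorphism.

Let us describe the closest related work. Fan, Liao, Wang and Zhou \cite{FLWZ} showed that a transitive weak repeller in $\QQ_p$ is isometrically conjugate to a subshift of finite type. Their theorem assumes irreducibility and does not concern Haar measure, but it contains the principle, used below, that irreducibility and one expanding ball make the coding injective. Direct treatments of the full-shift case on $\ZZ_p$ appear in \cite{KLPS2} and, recently, in Bothwell and Petsche \cite[\S 2]{BP}. Both still begin by proving that balls are mapped onto balls, and then pull itineraries back. The distance computation in our Lemma~\ref{lem:ball} is not new: it underlies the metric of \cite{FLWZ}, and it occurs in \cite{BP} for the scaling factor $p$. Our point is that this is the only metric computation needed, even for the general theorem.

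The paper is arranged as follows. Section~\ref{sec:markov} fixes notation for Markov shifts and includes the standard proof of their ergodicity, which \cite{KLPS} quotes from \cite{Walters}. Section~\ref{sec:defs} recalls the definitions of \cite{KLPS}. Section~\ref{sec:struct} proves the structure theorem, Theorem~\ref{thm:struct}. Section~\ref{sec:poly} is a supplement, in which the polynomial realization theorem \cite[Theorem 7.2]{KLPS} is proved without the interpolation theorems of Amice, Helsmoortel and Barsky used there.

\section{Preliminaries on Markov shifts}\label{sec:markov}
Let $A$ be a stochastic matrix indexed by a finite non-empty set $H$, so that its entries are non-negative and each row sums to $1$, and let $w: H \to \RR_{>0}$. The \emph{Markov shift} $(X_A,\mu_{A,w},T_A)$ consists of the compact space
\[ X_A=\{(d_n)_{n\ge 0} : d_n\in H \text{ and } A(d_n,d_{n+1})>0 \text{ for all } n\}, \]
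the left shift $T_A$, and the Borel measure given by
\begin{equation}\label{eq:markov}
\mu_{A,w}([d_0\ldots d_n])=w(d_0)A(d_0,d_1)\cdots A(d_{n-1},d_n).
\end{equation}
Here the \emph{cylinder} $[d_0\ldots d_n]$ is the set of sequences in $X_A$ that begin with $d_0,\ldots,d_n$. The cylinders are a base of the topology, and a finite Borel measure is determined by its values on them.

Call $J\subseteq H$ \emph{absorbing} if $i\in J$ and $A(i,j)>0$ imply $j\in J$. The matrix $A$ is \emph{irreducible} if every state can be reached from every state by steps with $A(i,j)>0$. The states reachable from a given one form an absorbing set, so irreducibility means exactly that $H$ is the only non-empty absorbing set.

The following fact and its proof are classical; compare \cite[Theorem 1.19]{Walters}.

\begin{lemma}\label{lem:erg}
If $A$ is irreducible, then every Borel set $S\subseteq X_A$ with $T_A^{-1}S=S$ is null or conull for $\nu=\mu_{A,w}$.
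\end{lemma}
\begin{proof}
For any Borel set $S$, put $h(i)=\nu(S\cap[i])/w(i)$. Then
\begin{equation}\label{eq:h}
\nu([d_0\ldots d_n]\cap T_A^{-n}S)=\nu([d_0\ldots d_n])\,h(d_n),
\end{equation}
because both sides are measures in $S$, and they agree on cylinders by \eqref{eq:markov}. Now let $S$ be invariant. Taking $n=1$ and summing over $d_1$ gives $h(i)=\sum_j A(i,j)h(j)$. So the set where $h$ is largest is absorbing, and $h$ is a constant $c$. By \eqref{eq:h}, $\nu(E\cap S)=c\,\nu(E)$ for all cylinders $E$, hence for all Borel sets $E$. Taking $E=X_A\setminus S$ shows that either $S$ is conull or $c=0$, in which case $S$ is null.
\end{proof}

\section{Local fields and locally scaling transformations}\label{sec:defs}
Throughout, $K$ is a non-archimedean local field with ring of integers $\OO$ and uniformizer $\pi$, whose residue field has $q$ elements and characteristic $p$. Let $\mu$ be the Haar measure with $\mu(\OO)=1$. We normalize the absolute value by $|\pi|=1/q$, so that $\VV=|K^\times|=q^{\ZZ}$. For $s\in\VV$, the \emph{$s$-ball} $B_s(x)=\{y\in K: |x-y|\le s\}$ is compact and open, has each of its points as a center, and satisfies
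\[ \mu(B_s(x))=s. \]

\begin{defn}[\cite{KLPS}]\label{defn:ls}
Let $r\in\VV$, let $X\subseteq K$ be a non-empty finite union of $r$-balls, and let $H$ be the set of these balls. A map $T:X\to X$ is \emph{locally scaling} for $r$ if for each $i\in H$ there is a number $C(i)\ge1$ with
\[ |T(x)-T(y)|=C(i)\,|x-y| \qquad\text{for all } x,y\in i. \]
Its \emph{transition matrix} is defined, for $i,j\in H$, by
\[ A(i,j)=\begin{cases} 1/C(i) & \text{if $T(i)$ meets $j$},\\ 0 & \text{otherwise.}\end{cases} \]
\end{defn}

Such a map is continuous, and each $C(i)$, being a ratio of distances, lies in $\{1,q,q^2,\ldots\}$. Our normalization loses no generality. Any other absolute value defining the topology is a positive power of ours, and gives the same balls and the same locally scaling maps. It also gives the same matrix when, as in \cite{KLPS}, the non-zero entries are written $\mu(B_{1/C(i)}(0))$.

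\begin{remark}
We recall from \cite[\S 4]{KLPS} why the definition covers every measure-preserving $\C^1$ (that is, strictly differentiable) map $f$ of a compact-open set $X$ to itself. Each $a\in X$ lies in a ball $B\subseteq X$ on which all difference quotients of $f$ are within $1/q$ of $f'(a)$. If $|f'(a)|<1$, then $f$ maps $B$ into a ball of measure $\mu(B)/q$, which is impossible. So $|f'(a)|\ge1$, and $f$ multiplies distances in $B$ by $|f'(a)|$. Now cover $X$ by finitely many such balls, and let $r$ be the least radius.
\end{remark}

\section{The structure theorem for locally scaling transformations}\label{sec:struct}
Let $X,T,r,H,C,A$ be as in Definition~\ref{defn:ls}, and put $w(i)=\mu(i)=r$ for $i\in H$. For a word $d=(d_0,\ldots,d_n)\in H^{n+1}$, set
\[ X(d)=\{x\in X: T^m(x)\in d_m \text{ for } 0\le m\le n\},\qquad r(d)=r\,A(d_0,d_1)\cdots A(d_{n-1},d_n). \]

\begin{lemma}\label{lem:ball}
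If $x\in X(d)$, then $X(d)=B_{r(d)}(x)$.
\end{lemma}
\begin{proof}
Put $C_m=C(d_0)\cdots C(d_{m-1})$, so that $1=C_0\le\cdots\le C_n$. The orbit of $x$ makes each transition in $d$, so $r(d)=r/C_n$. Let $y\in X$ and $m\le n$. If $T^j(y)\in d_j$ for all $j<m$, then $|T^m(x)-T^m(y)|=C_m|x-y|$, and so $T^m(y)\in d_m$ if and only if $C_m|x-y|\le r$. Hence $y\in X(d)$ if and only if $C_n|x-y|\le r$.
\end{proof}

Let $\Phi(x)$ be the \emph{itinerary} of $x$, that is, the sequence $(d_n)_{n\ge0}$ in $H$ with $T^n(x)\in d_n$. The next statement is \cite[Proposition 5.5]{KLPS}; it does not require $T$ to preserve measure.

\begin{prop}\label{prop:phi}
The matrix $A$ is stochastic, and $\Phi$ is a continuous surjection $X\to X_A$ that carries $\mu$ to $\mu_{A,w}$ and satisfies $\Phi\circ T=T_A\circ\Phi$. Each non-empty cylinder pulls back to a ball of equal measure.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ball}, every word $d$ satisfies
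\begin{equation}\label{eq:ineq}
\mu(X(d))\le r(d),
\end{equation}
with equality if $X(d)\ne\emptyset$. For a word of two letters, equality holds also when $X(d)=\emptyset$, by the definition of $A$. Thus $\sum_j rA(i,j)=\mu(i)=r$, and $A$ is stochastic. It follows that, for every $n$,
\[ \sum_{d\in H^{n+1}} r(d)\;=\;r\cdot\#H\;=\;\mu(X)\;=\sum_{d\in H^{n+1}}\mu(X(d)). \]
So \eqref{eq:ineq} is an equality for every word.

By definition $\Phi$ takes values in $X_A$ and $\Phi\circ T=T_A\circ\Phi$, while $\Phi^{-1}([d])=X(d)$ and $\mu_{A,w}([d])=r(d)$. Hence $\Phi$ is continuous and carries $\mu$ to $\mu_{A,w}$. If $[d]\neq\emptyset$, then $\mu(X(d))=r(d)>0$, so $X(d)$ is non-empty and is a ball. In particular, the compact set $\Phi(X)$ is dense in $X_A$, and so equals it.
\end{proof}

We can now prove \cite[Theorem 5.6]{KLPS}, together with the existence of the partition used in its statement.

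\begin{theorem}[Kingsbery, Levin, Preygel, Silva]\label{thm:struct}
Suppose that the locally scaling transformation $T$ preserves $\mu$. Then $H$ has a unique partition into non-empty absorbing sets $H_1,\ldots,H_N$ such that each $A_k=A|_{H_k\times H_k}$ is irreducible. The Markov shift $(X_A,\mu_{A,w},T_A)$ is the disjoint union of the ergodic measure-preserving shifts $\Sigma'_k=(X_{A_k},\mu_{A_k,w},T_{A_k})$, and $(X,\mu,T)$ is the disjoint union of its restrictions $\Sigma_k$ to the invariant compact-open sets $X_k=\Phi^{-1}(X_{A_k})$. Moreover:
\begin{enumerate}
\item if $X_{A_k}$ is finite, then $T$ is an isometry on each $r$-ball of $X_k$;
\item if $X_{A_k}$ is infinite, then $\Phi$ restricts to an isomorphism $\Sigma_k\cong\Sigma'_k$ of topological and measurable dynamical systems.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J\subseteq H$ be absorbing, and let $U$ be the union of its balls. Then $U\subseteq T^{-1}(U)$, so the open set $T^{-1}(U)\setminus U$ is null, and hence empty. This says that $H\setminus J$ is absorbing too. The absorbing sets therefore form a Boolean algebra, and its minimal non-empty members partition $H$. These are exactly the non-empty absorbing sets on which $A$ is irreducible; call them $H_1,\ldots,H_N$.

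Now $X_{A_k}$ consists of the sequences in $X_A$ that start in $H_k$, and $X_k$ is the union of the balls in $H_k$. This gives both disjoint unions. By Proposition~\ref{prop:phi}, $\Phi$ restricts to a continuous measure-preserving factor map of $\Sigma_k$ onto $\Sigma'_k$. So $\Sigma'_k$ is measure-preserving, and it is ergodic by Lemma~\ref{lem:erg}.

A continuous bijection of compact Hausdorff spaces is a homeomorphism. Thus (i) and (ii) both follow once we show that these three conditions are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is not injective on $X_k$;
\item[(b)] $C(i)=1$ for all $i\in H_k$;
\item[(c)] $X_{A_k}$ is finite.
\end{itemize}
Note that if $C(i)=1$, then row $i$ of the stochastic matrix $A$ has just one non-zero entry; that is, $i$ has a unique successor.

\medskip
\noindent{\bf (a)$\Rightarrow$(b):}
Let $x\ne y$ in $X_k$ have the same itinerary $(d_n)$. By Lemma~\ref{lem:ball}, the products $C(d_0)\cdots C(d_{n-1})$ are bounded by $r/|x-y|$. Each factor is $1$ or at least $q$, so there is an $n_0$ with $C(d_n)=1$ for all $n\ge n_0$. For such $n$, the only successor of $d_n$ is $d_{n+1}$. Hence $\{d_n:n\ge n_0\}$ is absorbing, and so it is all of $H_k$.

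\medskip
\noindent{\bf (b)$\Rightarrow$(c):}
A sequence in $X_{A_k}$ is determined by its first term.

\medskip
\noindent{\bf (c)$\Rightarrow$(a):}
The set $X_k$ is infinite.
\end{proof}

\section{Polynomial maps with a prescribed transition matrix}\label{sec:poly}
We keep the notation of Definition~\ref{defn:ls}, without assuming that $T$ preserves measure, and choose a point $a_i$ in each $i\in H$. The transition matrix depends only on the scaling factors and on the values at these points:

\begin{lemma}\label{lem:same}
Suppose that, for each $i\in H$, the map $S:X\to K$ multiplies distances in $i$ by $C(i)$ and satisfies $S(a_i)=T(a_i)$. Then $S$ maps $X$ into $X$, and is locally scaling for $r$ with transition matrix $A$.
\end{lemma}
\begin{proof}
The ball $D_i=B_{rC(i)}(T(a_i))$ contains $T(i)$ and is made up of $C(i)$ balls of radius $r$. As $A$ is stochastic, its row $i$ has $C(i)$ non-zero entries, so $T(i)$ meets all of these balls. Hence $D_i\subseteq X$, and $A(i,j)>0$ exactly when $j\subseteq D_i$. Since $S(i)\subseteq D_i$, the map $S$ is a locally scaling transformation of $X$, and the same description applies to its matrix.
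\end{proof}

For $X=\OO$, the following is \cite[Theorem 7.2]{KLPS}. As there, we approximate a locally affine model. That such approximations exist is well known (see Araujo and Schikhof \cite{AS}); we write one down, using the classical device of raising an approximate characteristic function to a high power. A gluing formula of the same shape, with rational functions, is used by Nopal-Coello and P\'erez-Buend\'ia \cite{NP}.

\begin{theorem}\label{thm:poly}
Among the transformations of $X$ that are locally scaling for $r$ and have the same transition matrix as $T$, there is one that is affine on each $r$-ball, and there are infinitely many polynomials.
\end{theorem}
\begin{proof}
Choose $\lambda_i\in K$ with $|\lambda_i|=C(i)$, and put $L_i(x)=T(a_i)+\lambda_i(x-a_i)$. Lemma~\ref{lem:same} applies to the map equal to $L_i$ on each $i$, which proves the first claim.

Let $G\supseteq H$ be the set of all $r$-balls in some ball containing $X$, and choose $a_j\in j$ for the remaining $j\in G$. For $i\in H$ and $n\ge0$, define the polynomials
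\[ e_i(x)=\prod_{j\in G,\ j\ne i}\frac{x-a_j}{a_i-a_j},\qquad f_n(x)=\sum_{i\in H}e_i(x)^{p^n}L_i(x). \]
Fix $m\in H$. Then $e_i(a_m)=\delta_{im}$, so $f_n(a_m)=T(a_m)$. We claim that $e_i(x)\in\delta_{im}+\pi\OO$ for all $x\in m$. For $j\neq m$ we have $|x-a_m|<|x-a_j|=|a_m-a_j|$, so each factor of $e_m(x)$ lies in $1+\pi\OO$. The product $\prod_{j\ne m}|a_m-a_j|$ is independent of $m$, because the translations preserving the large ball permute $G$ transitively. So for $i\ne m$ we get $|e_i(x)|=|x-a_m|/|x-a_i|<1$, and the claim holds.

If $u,v\in\OO$ are congruent modulo $\pi$, then $\sum_{t=0}^{p-1}u^tv^{p-1-t}\equiv pu^{p-1}\equiv0 \pmod \pi$, and so $|u^p-v^p|\le|u-v|/q$. Consequently, on $m$ the Lipschitz constant of $e_i^{p^n}-\delta_{im}$ is at most $q^{-n}$ times that of $e_i$. As this function vanishes at $a_m$, its supremum on $m$ tends to $0$ as well. Therefore the Lipschitz constant on $m$ of
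\[ f_n-L_m=\sum_{i\in H}\bigl(e_i^{p^n}-\delta_{im}\bigr)L_i \]
tends to $0$. Take $n$ so large that it is less than $1$ for every $m\in H$. By the strong triangle inequality, $f_n$ then multiplies distances in $m$ by $C(m)$, and Lemma~\ref{lem:same} applies to $f_n$. For the same reason it applies to $f_n(x)+c\prod_{i\in H}(x-a_i)$ for every sufficiently small $c\in K$.
\end{proof}

\end{document}
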